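# A short proof of the variational principle for t-entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonevich, Bakhtin and Lebedev proved that the logarithm of the spectral radius of a transfer operator, over an arbitrary continuous map of a compact Hausdorff space, is Legendre dual to an explicit functional called t-entropy. We prove their theorem in full generality in three short lemmas, using only Jensen's inequality, partitions of unity and weak-* compactness. The argument also shows that the infimum over time in the definition of t-entropy is redundant.

## 1. The theorem

Let $X$ be a nonempty compact Hausdorff space and $\alpha:X\to X$ a continuous map. Let $C(X)$ be the space of real continuous functions with the uniform norm. Let $M$ be the weak-* compact set of positive normalized functionals on $C(X)$, that is, of regular Borel probability measures. Let $M_\alpha\subset M$ consist of the $\alpha$-invariant ones. We put $\ln 0=-\infty$.

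A *transfer operator* is a positive linear operator $A:C(X)\to C(X)$ such that
$$A\big((f\circ\alpha)\,g\big)=f\,Ag,\qquad f,g\in C(X).$$
For $\varphi\in C(X)$ put $A_\varphi f=A(e^\varphi f)$ and $S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ\alpha^k$. By induction,
$$A^n\big((f\circ\alpha^n)\,g\big)=f\,A^ng,\qquad A_\varphi^nf=A^n\big(e^{S_n\varphi}f\big).\tag{1}$$
The *spectral potential* is the logarithm of the spectral radius of $A_\varphi$:
$$\lambda(\varphi)=\lim_{n\to\infty}\frac1n\ln\|A_\varphi^n\mathbf 1\|\in[-\infty,\infty).$$

A *partition of unity* is a finite collection $D$ of nonnegative continuous functions with sum $\mathbf 1$. For $\mu,m\in M$ put
$$H_n(\mu,m,D)=\sum_{g\in D,\ \mu(g)>0}\mu(g)\ln\frac{m(A^ng)}{\mu(g)}.$$
The *t-entropy* $\tau(\mu)$ is defined, as in [ABL, Definition 5.3], by
$$\tau_n(\mu)=\inf_D\,\sup_{m\in M}H_n(\mu,m,D),\qquad \tau(\mu)=\inf_{n\ge1}\frac{\tau_n(\mu)}n .$$

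**Theorem** ([ABL, Theorem 5.6]). *For every transfer operator,*
$$\lambda(\varphi)=\max_{\mu\in M_\alpha}\big(\mu(\varphi)+\tau(\mu)\big),\qquad \varphi\in C(X),\tag{2}$$
$$\tau(\mu)=\inf_{\varphi\in C(X)}\big(\lambda(\varphi)-\mu(\varphi)\big),\qquad \mu\in M_\alpha.\tag{3}$$

The $C^*$-algebraic version [ABL, Theorem 6.10] is the same statement. The Gelfand transform identifies the self-adjoint part of a commutative unital $C^*$-algebra with some $C(X)$, and a unital endomorphism with composition by a continuous map.

## 2. Earlier proofs, and what is new

The original proof [ABL] builds on Bakhtin's work on weighted shifts in $L^1$ [B]. It establishes continuity properties of t-entropy, proves a large-deviation bound called the entropy statistic theorem, and finishes with a covering argument on $M_\alpha$.

The simplest earlier proof I know is that of Bakhtin and Lebedev [BL2], which avoids the entropy statistic theorem. Besides the easy inequality $\lambda(\varphi)\ge\mu(\varphi)+\tau(\mu)$, it needs the following.

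- **(a)** A comparison of the spectral potentials of $A$ and $A^n$. This is proved by splitting Birkhoff sums into residue classes and applying an $n$-fold Hölder inequality.
- **(b)** An optimizer for the supremum over $m$, and its first-order optimality condition.
- **(c)** A separate argument for the case where that supremum is $-\infty$.
- **(d)** Five properties of $\lambda$: monotonicity, additive homogeneity, Lipschitz continuity, convexity and invariance under coboundaries.
- **(e)** The existence of subgradients of a continuous convex functional, and a lemma that the subgradients of $\lambda$ are invariant probability measures.

The proof below needs none of (a)–(e).

Steps (a)–(c) are replaced by one observation. If $Aw\le v$, then the potential $\ln(w/v)$ has $\lambda\le0$, and the resulting inequalities telescope along $w,Aw,\dots,A^nw$. This allows us to take $m=\mu$, with no optimization (Lemma 1). Steps (d) and (e) are replaced by a direct construction of the maximizing measure, verified by one use of Jensen's inequality (Lemma 3). The easy inequality is proved as in [ABL] (Lemma 2).

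As a by-product, $\tau_n=n\tau$ on $M_\alpha$ for every $n$ (Corollary 4). Bakhtin and Lebedev showed that the supremum over $m$ can be removed [BL1], and they expressed $\tau$ through Kullback–Leibler divergences [BL3]. Both formulas retain the infimum over $n$; see also [BL4, §2.1]. I have not seen it removed for general transfer operators.

**Sources of the ideas.** Testing a positive operator against $\ln(Aw/w)$ is the device of Donsker and Varadhan [DV]. It is used for Ruelle operators on shift spaces in [LMMS]. The test function at the end of Lemma 1 is adapted from [BL2], with $\mu$ in place of the optimal $m$. The averaging in Lemma 3 is that of Krylov and Bogolyubov, as in Misiurewicz's proof of the variational principle for pressure [Mi]. No result from any of these papers is assumed.

## 3. The proof

For $\mu\in M$ write
$$\sigma(\mu)=\inf_{\psi\in C(X)}\big(\lambda(\psi)-\mu(\psi)\big)\in[-\infty,\infty).$$
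Lemmas 1 and 2 show that $\tau=\sigma$ on $M_\alpha$. Lemma 3 produces the maximizer in (2).

**Lemma 1.** *For every $\mu\in M$, every $n\ge1$ and every partition of unity $D$,*
$$n\sigma(\mu)\le H_n(\mu,\mu,D).$$
*In particular $\sigma(\mu)\le\tau(\mu)$.*

*Proof.* Let $v,w\in C(X)$ be strictly positive with $Aw\le v$, and put $\psi=\ln(w/v)$. Then $A_\psi v=Aw\le v$, so
$$(\min v)\,A_\psi^k\mathbf 1\le A_\psi^kv\le v\qquad\text{for all }k.$$
Hence $\lambda(\psi)\le0$, and therefore
$$\sigma(\mu)\le\mu(\ln v)-\mu(\ln w).\tag{4}$$

Given $w>0$ and $\varepsilon>0$, put $w_0=w$ and $w_{k+1}=Aw_k+\varepsilon$. Apply (4) with $w_k,w_{k+1}$ in place of $w,v$, and sum over $0\le k<n$. Together with Jensen's inequality this gives
$$n\sigma(\mu)\le\mu(\ln w_n)-\mu(\ln w)\le\ln\mu(w_n)-\mu(\ln w).$$
As $\varepsilon\to0$ we have $w_n\to A^nw$ uniformly, so
$$n\sigma(\mu)\le\ln\mu(A^nw)-\mu(\ln w).\tag{5}$$

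Now, for $\delta>0$, take
$$w=\sum_{g\in D}c_g\,g,\qquad c_g=\frac{\mu(g)+\delta}{\mu(A^ng)+\delta}.$$
Then $\mu(A^nw)\le\sum_g(\mu(g)+\delta)=1+|D|\delta$. Also $\ln w\ge\sum_g g\ln c_g$, by concavity of the logarithm. So (5) gives
$$n\sigma(\mu)\le\ln(1+|D|\delta)+\sum_{\mu(g)>0}\mu(g)\ln\frac{\mu(A^ng)+\delta}{\mu(g)+\delta}.$$
As $\delta\to0$ the right side tends to $H_n(\mu,\mu,D)$, whether this is finite or $-\infty$. ∎

**Lemma 2.** *For every $\mu\in M$, $n\ge1$ and $f\in C(X)$,*
$$\tau_n(\mu)+\mu(f)\le\ln\|A^n(e^f)\|.\tag{6}$$
*In particular $\tau(\mu)\le\sigma(\mu)$ for $\mu\in M_\alpha$.*

*Proof.* Let $\varepsilon>0$. Take a partition of unity $D$ subordinate to a finite cover of $X$ by open sets on which $f$ varies by at most $\varepsilon$. Choose numbers $t_g$ such that $|f-t_g|\le\varepsilon$ wherever $g>0$. For every $m\in M$, Jensen's inequality and the positivity of $A$ give
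$$
\begin{aligned}
H_n(\mu,m,D)+\mu(f)-\varepsilon
&\le\sum_{\mu(g)>0}\mu(g)\ln\frac{e^{t_g}\,m(A^ng)}{\mu(g)}\\
&\le\ln\sum_{g\in D}e^{t_g}\,m(A^ng)\;\le\;\ln\|A^n(e^f)\|+\varepsilon .
\end{aligned}
$$
Taking the supremum over $m$, and using that $\varepsilon$ is arbitrary, we get (6).

If $\mu\in M_\alpha$, take $f=S_n\varphi$. Then $\mu(f)=n\mu(\varphi)$, so (1) and (6) give
$$\tau(\mu)+\mu(\varphi)\le\frac1n\ln\|A_\varphi^n\mathbf 1\|.\tag{7}$$
Letting $n\to\infty$ yields $\tau(\mu)\le\lambda(\varphi)-\mu(\varphi)$ for every $\varphi$. ∎

**Lemma 3.** *For every $\varphi\in C(X)$ there is $\mu\in M_\alpha$ such that*
$$\lambda(\psi)\ge\lambda(\varphi)+\mu(\psi-\varphi)\qquad\text{for all }\psi\in C(X).\tag{8}$$

*Proof.* Let $Z_n=\|A_\varphi^n\mathbf 1\|$, and let $x_n$ be a point where $A_\varphi^n\mathbf 1$ takes this value. Define $P_n,\mu_n\in M$ by
$$P_n(f)=\frac{(A_\varphi^nf)(x_n)}{Z_n},\qquad \mu_n(f)=\frac1nP_n(S_nf).$$
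(If $Z_n=0$, let $P_n$ be any element of $M$.) Let $\mu\in M$ be a weak-* cluster point of $(\mu_n)$. Since $|\mu_n(f\circ\alpha-f)|\le2\|f\|/n$, the measure $\mu$ is invariant.

By (1), $A_\psi^n\mathbf 1=A_\varphi^n\big(e^{S_n(\psi-\varphi)}\big)$. Evaluating at $x_n$ and using Jensen's inequality, we get
$$\|A_\psi^n\mathbf 1\|\ge Z_n\,P_n\big(e^{S_n(\psi-\varphi)}\big)\ge Z_n\,e^{n\mu_n(\psi-\varphi)}.$$
Take logarithms and divide by $n$. Letting $n\to\infty$ along a subsequence on which the real numbers $\mu_n(\psi-\varphi)$ tend to $\mu(\psi-\varphi)$ gives (8). ∎

**Proof of the Theorem.** Lemmas 1 and 2 give $\tau=\sigma$ on $M_\alpha$, which is (3). In particular $\mu(\varphi)+\tau(\mu)\le\lambda(\varphi)$ for all $\mu\in M_\alpha$. For the measure of Lemma 3, inequality (8) says that the infimum defining $\sigma(\mu)$ is attained at $\psi=\varphi$. So $\tau(\mu)=\lambda(\varphi)-\mu(\varphi)$ for that measure, which proves (2). ∎

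The proof does not assume that $X$ is metrizable, that $A\mathbf 1$ is strictly positive, or that $\lambda$ or $\tau$ is finite.

## 4. Consequences

Nothing in this section is needed for the Theorem. We first simplify the definition of t-entropy, and then recover the other principal results of [ABL].

### One time step suffices

**Corollary 4.** *Let $\mu\in M_\alpha$. Then $\tau_n(\mu)=n\tau(\mu)$ for every $n\ge1$, and*
$$\tau(\mu)=\inf_D\sum_{g\in D,\ \mu(g)>0}\mu(g)\ln\frac{\mu(Ag)}{\mu(g)}=\inf_{w\in C(X),\ w>0}\int_X\ln\frac{Aw}{w}\,d\mu .$$

*Proof.* Fix $\varphi\in C(X)$ and a real number $t>\lambda(\varphi)$. The series $u=\sum_{k\ge0}e^{-kt}A_\varphi^k\mathbf 1$ converges uniformly, and it satisfies $u\ge1$ and $A_\varphi u\le e^tu$.

Put $f=S_n\varphi+\ln u-\ln(u\circ\alpha^n)$. By (1), $A^n(e^f)=(A_\varphi^nu)/u\le e^{nt}$. By invariance, $\mu(f)=n\mu(\varphi)$. So (6) gives $\tau_n(\mu)\le n(t-\mu(\varphi))$. Taking the infimum over $t$ and $\varphi$ and using Lemma 1, we obtain
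$$\tau_n(\mu)\le n\sigma(\mu)\le\inf_DH_n(\mu,\mu,D)\le\tau_n(\mu).$$
This proves $\tau_n(\mu)=n\tau(\mu)$ and, with $n=1$, the first formula.

For the second formula, the function $w=e^\varphi u$ satisfies $Aw/w\le e^{t-\varphi}$. So the infimum over $w$ is at most $t-\mu(\varphi)$, and hence at most $\sigma(\mu)$. The reverse inequality follows from (4) with $v=Aw+\varepsilon$, by monotone convergence as $\varepsilon\downarrow0$. ∎

Thus, on invariant measures, t-entropy is the Donsker–Varadhan functional of $A$ with its sign reversed.

### Nonnegative weights and weighted shifts

**Corollary 5** ([ABL, Theorems 5.8 and 11.2]). *Let $a\in C(X)$ be nonnegative, and let $\ell(a)$ be the logarithm of the spectral radius of $B=A(a\,\cdot\,)$. Then*
$$\ell(a)=\max_{\mu\in M_\alpha}\Big(\int_X\ln a\,d\mu+\tau(\mu)\Big).$$

*Proof.* Put $\varphi_\varepsilon=\ln(a+\varepsilon)$. For $\mu\in M_\alpha$, inequality (7) gives
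$$\int_X\ln a\,d\mu+\tau(\mu)\le\frac1n\ln\|A_{\varphi_\varepsilon}^n\mathbf 1\|.$$
Letting $\varepsilon\to0$ and then $n\to\infty$ bounds the left side by $\ell(a)$.

Conversely, $B$ is a transfer operator; denote its spectral potential by $\lambda_B$. Lemma 3, applied to $B$ and the zero potential, gives $\mu\in M_\alpha$ with $\lambda_B(f)\ge\ell(a)+\mu(f)$ for all $f$. For every $\psi$ we have $B_{\psi-\varphi_\varepsilon}\le A_\psi$ on nonnegative functions. Hence
$$\lambda(\psi)\ge\lambda_B(\psi-\varphi_\varepsilon)\ge\ell(a)+\mu(\psi)-\mu(\varphi_\varepsilon).$$
By (3), $\mu(\varphi_\varepsilon)+\tau(\mu)\ge\ell(a)$. Let $\varepsilon\downarrow0$ and use monotone convergence. ∎

Now let $1\le p<\infty$, and suppose that an operator $aT$ satisfies
$$\|(aT)^n\|^p=\|B^n\mathbf 1\|\quad\text{for all }n,\qquad\text{where } B=A(|a|^p\,\cdot\,).\tag{9}$$
This is the hypothesis of [ABL, Theorem 13.6]. Corollary 5 gives its conclusion, the following formula for the spectral radius:
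$$\ln r(aT)=\frac1p\,\ell(|a|^p)=\max_{\mu\in M_\alpha}\Big(\int_X\ln|a|\,d\mu+\frac{\tau(\mu)}p\Big).$$

This includes [ABL, Theorem 13.1]. There $Th=h\circ\beta$ is a bounded shift on $L^p$ of a $\sigma$-finite measure space, $a\in L^\infty\cong C(X)$, and $A$ is the adjoint of the shift on $L^1$. Using adjointness $n$ times gives $\int|(aT)^nh|^p=\int|h|^p\,B^n\mathbf 1$, which implies (9).

### The entropy statistic theorem

Let $\delta_{x,n}\in M$ be the empirical measure $f\mapsto S_nf(x)/n$. The following deduction is essentially that of [BL2]. It needs only Lemma 1.

**Corollary 6** ([ABL, Theorem 9.1]). *Let $\mu\in M$ and $t>\tau(\mu)$. There are a weak-\* neighbourhood $O$ of $\mu$, a constant $C$, and functions $\chi_n\in C(X)$ majorizing the indicators of the sets $\{x:\delta_{x,n}\in O\}$, such that $\|A^n\chi_n\|\le Ce^{nt}$ for all $n$.*

*Proof.* By Lemma 1, $\sigma(\mu)<t$. So there are $\psi\in C(X)$ and $c\in\mathbb R$ with $\lambda(\psi)-t<c<\mu(\psi)$. Put $O=\{\nu\in M:\nu(\psi)>c\}$ and $\chi_n=e^{S_n\psi-nc}$. Then $\chi_n>0$ everywhere, and $\chi_n(x)>1$ whenever $\delta_{x,n}\in O$. By (1), $\|A^n\chi_n\|=e^{-nc}\|A_\psi^n\mathbf 1\|$. This is at most a constant times $e^{nt}$, because $\lambda(\psi)-c<t$. ∎
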